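\documentclass[a4paper,11pt]{llncs}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\Ell}{\mathcal{L}}
\newcommand{\Full}{\mathcal{F}}
\newcommand{\nd}[1]{\langle{#1}\rangle}
\newcommand{\enc}{\mathrm{enc}}
\newcommand{\poly}{\mathrm{poly}}

\begin{document}

\title{Cyclic String Set Inference from LCP Array\\ over Larger Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
K\"arkk\"ainen, Pi\k{a}tkowski and Puglisi studied the problem of deciding whether a given array is the longest common prefix (LCP) array of a multiset of cyclic strings. They solved it in linear time for two letters and in $O(n^\sigma)$ time for any fixed number $\sigma$ of letters, and left its complexity for unbounded alphabets open.

We obtain two main results. (1) The problem is NP-complete, even for arrays over $\{0,1,2\}$, and it is W[2]-hard with respect to $\sigma$. (2) Under the Strong Exponential Time Hypothesis, the optimal exponent of $n$ for $\sigma$ letters is $\sigma-1\pm O(1/\log\sigma)$. The upper bound is an unconditional algorithm. Under the same hypothesis the exponent exceeds $\sigma-2$ for every $\sigma\ge3$, so linear time is impossible already for three letters.
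\end{abstract}

\keywords{LCP array, string inference, BWT, NP-hardness, fine-grained complexity}

\section{Introduction}

The LCP array of a string lists the lengths of the longest common prefixes of consecutive suffixes in sorted order~\cite{MM}. It describes the shape of the suffix tree but contains no letters and no text positions. It is therefore natural to ask which arrays are LCP arrays.

K\"arkk\"ainen, Pi\k{a}tkowski and Puglisi~\cite{KPP} showed that this question is NP-complete for a single string, cyclic or not, and for a set of non-cyclic strings, even over two letters. One variant behaves differently. In \emph{Cyclic String Set Inference from LCP Array} (CSSILA), we are given an array $\Ell[1..n)$ and asked whether it is the LCP array of a multiset of cyclic strings. The alphabet size $\sigma$ can be read from the input, since it is one more than the number of zeros. In~\cite{KPP}, CSSILA is solved in linear time for $\sigma=2$ and in $O(\sigma^22^\sigma(n/\sigma+1)^\sigma)$ time in general. Its complexity for larger alphabets is posed there as an open problem, and we know of no later progress on it.

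\paragraph*{Our Contribution.}

Our first result answers this question: CSSILA is NP-complete even if all entries are at most 2, while entries at most 1 make it polynomial (Theorem~\ref{thm:np}). It is also W[2]-hard with parameter $\sigma$ (Corollary~\ref{cor:w2}).

Our second result concerns the exact dependence on the alphabet. Let $\kappa(\sigma)$ be the infimum of all $\kappa$ such that CSSILA over $\sigma$ letters can be solved in $O(n^\kappa)$ time. The algorithms of~\cite{KPP} give $\kappa(2)=1$ and $\kappa(\sigma)\le\sigma$. We prove that
\[
\sigma-1-O(1/\log\sigma)\;\le\;\kappa(\sigma)\;\le\;\sigma-1+O(1/\log\sigma).
\]
The upper bound (Theorem~\ref{thm:alg}) is unconditional, and the lower bound (Theorem~\ref{thm:large}) assumes the Strong Exponential Time Hypothesis (SETH). Both are of interest only for large $\sigma$. We also show under SETH that $\kappa(3)>1.44$, $\kappa(4)>2.58$ and $\kappa(\sigma)>\sigma-2$ for every $\sigma\ge3$ (Theorem~\ref{thm:all}). The exact value of $\kappa(\sigma)$ for an individual $\sigma\ge3$ remains open.

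\paragraph*{Related Work.}

Inference has also been studied for suffix arrays~\cite{BIST} and for suffix trees with suffix links~\cite{IIBT,CR,SV}; see~\cite{KPP} for further references. Our starting point is the characterization of LCP arrays by pair constraints in~\cite{KPP}, which rests on the extended Burrows--Wheeler transform (BWT)~\cite{MRRS}. Our algorithm extends the top-down recursion that~\cite{KPP} uses for two letters. The new ingredient is its analysis.

The characterization turns CSSILA into a tree analogue of testing whether a word is a shuffle of $k$ given words. That problem is NP-complete~\cite{WH}, and with parameter $k$ it is W[2]-hard~\cite{vB} and in fact XNLP-complete~\cite{BM}. We do not use these results. Our reductions from satisfiability follow the split-and-list method of~\cite{W,PW}, and we use a greedy cover by translates in the way covering codes are used in~\cite{D}.

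\section{Basic notions}

Logarithms are binary. The \emph{suffixes} of a multiset $W$ of cyclic strings of total length $n$ are the $n$ infinite strings read from its positions. The LCP array of $W$ holds the longest common prefix lengths of consecutive suffixes in sorted order, with $\omega$ for equal suffixes. An array is \emph{valid} if it arises in this way.

SETH~\cite{IP} implies that for no $\varepsilon>0$ can satisfiability of CNF formulas with $v$ variables and $D$ clauses be decided in $2^{(1-\varepsilon)v}\poly(v,D)$ time. This is the only form we use.

\subsection{Shapes and Tilings.}

A \emph{shape} of size $|A|=m\ge1$ is an array $A[1..m)$ over $\mathbb N\cup\{\omega\}$. Its \emph{leaves} are $0,\dots,m-1$, and $A[i]$ lies between leaves $i-1$ and $i$. The shape with one leaf is $\bullet$, and $X_q$ is the all-zero shape of size $q$, so $X_1=\bullet$. We write
\[
\nd{A_1,\dots,A_d}=(A_1+1),\,0,\,(A_2+1),\,0,\,\dots,\,0,\,(A_d+1),
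\]
where $A+1$ adds one to every entry and $\omega+1=\omega$. Each shape has a unique representation of this form, with $d\ge1$, and $A_1,\dots,A_d$ are its \emph{parts}. In particular $\bullet=\nd{\bullet}$. The \emph{degree} of a shape is the largest number of parts of the shape, of its parts, of their parts, and so on. A valid array with $\sigma$ parts has degree $\sigma$, because sibling parts correspond to distinct letters.

Leaves $i_0<\dots<i_{q-1}$ of $H$ \emph{induce} the shape whose $j$th entry is $\min H[i_{j-1}+1..i_j]$. A list of \emph{patterns} $P_c$ \emph{tiles} the \emph{host} $H$ if the leaves of $H$ can be colored so that the leaves of color $c$ induce $P_c$. In these terms the pair-constraint lemma reads as follows.

\begin{lemma}[{\cite[Appendix D]{KPP}}]\label{lm:kpp}
An array $\Ell=\nd{\Ell_0,\dots,\Ell_{\sigma-1}}$ is valid if and only if $\Ell_0,\dots,\Ell_{\sigma-1}$ tile $\Ell$. The sequence of colors in any such tiling is the BWT of a solution.
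\end{lemma}

An \emph{assignment} sends the parts of each pattern to distinct parts of the host, preserving their order. It is \emph{balanced} if the total size sent to each host part equals the size of that part. Two leaves lie in the same part exactly when no zero lies between them, which gives the following rule. We use it throughout.

\begin{lemma}\label{lm:split}
A list of patterns tiles $H$ if and only if there is an assignment in which every part of $H$ is tiled by the parts sent to it. Such an assignment is balanced.
\end{lemma}

We also need an easy case of the Gale--Ryser theorem.

\begin{lemma}\label{lm:rr}
Let $a_1,\dots,a_x$ and $b_1,\dots,b_y$ be nonnegative integers with the same sum. If all $a_i\le y$ and the $b_j$ differ by at most one, there is a 0/1 matrix with row sums $a_i$ and column sums $b_j$.
\end{lemma}

\begin{proof}
Order the columns by decreasing $b_j$. Place the ones row after row, moving cyclically through the columns.\qed
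\end{proof}

\section{Algorithm for CSSILA}

In this section $\sigma\ge2$ is fixed, and constants in running times may depend on it. We reject $\Ell$ if its degree exceeds $\sigma$. Otherwise we test the condition of Lemma~\ref{lm:kpp} recursively. A \emph{subproblem} consists of a host and at most one pattern of each color, all represented by intervals of $\Ell$, with the pattern sizes adding up to the host size. It is processed as follows.
\begin{enumerate}
\item Let $\ell$ be the smallest host entry ($\omega$ if there is none). Reject if a pattern has an entry below $\ell$. Otherwise accept if $\ell=\omega$.
\item Subtract $\ell$ from all entries, implicitly. The host now has at least two parts. List all balanced assignments.
\item A \emph{child} is a host part together with the parts sent to it by some balanced assignment. Solve each distinct child once. Accept if all children of some balanced assignment are accepted.
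\end{enumerate}
This is correct by Lemma~\ref{lm:split}. With range minimum queries, a subproblem takes constant time apart from its constantly many recursive calls. A subproblem is \emph{full} if all $\sigma$ colors are present. Subproblems that are not full are memoized in a search tree.

\begin{lemma}\label{lm:memo}
A subproblem that is not full, with pattern sizes $s_c$ for $c\in C$, is solved in $O(\prod_{c\in C}s_c\cdot\log n)$ time.
\end{lemma}

\begin{proof}
Let $H$ and $P_c$ be its host and patterns. It suffices to count the descendants that have a balanced assignment. For each of them, fix one such assignment and a sequence of assignments leading to it. Let $b$ be the position in $H$ that separates the first two parts of its host. The fixed assignments send a prefix of $P_c$, say $o_c$ leaves, to the left of $b$, and $b=\sum o_c$. So the vector $(o_c)$ determines the descendant's host, which is the maximal interval around $b$ with entries at least $H[b]$. Its pattern of color $c$ is either absent, or the maximal interval of $P_c$ with entries at least $H[b]$ that contains leaf $o_c-1$, or the one that contains leaf $o_c$. Hence there are at most $3^{|C|}\prod(s_c+1)$ such descendants.\qed
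\end{proof}

Now consider a full subproblem with pattern sizes $s=(s_c)$, after step 2. A \emph{cell} $u$ is a choice of one part from each pattern, and $u_c$ is the size of its part of color $c$. We give the cells the product distribution $\Pr(u)=\prod_c u_c/s_c$. The \emph{offset} of a cell is the total size of all parts that precede its parts in their patterns. If a balanced assignment sends a whole cell to one host part, that host part starts at the offset of the cell. So we may identify the full children with a set $\Full$ of cells.

A \emph{$c$-line} is a maximal set of cells that agree outside color $c$. Call $(u,c)$ a \emph{gap} if $u\notin\Full$ lies between two cells of $\Full$ on its $c$-line. Let $S_c(u)=\sum_{c'\ne c}u_{c'}$, which is constant on a $c$-line $\Lambda$. Two consecutive cells $t,t'$ of $\Full$ on $\Lambda$ go to different host parts, so their offsets differ by at least $t_c+S_c(t)$. The parts of color $c$ between them therefore have total size at least $S_c(t)$, and
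\begin{equation}\label{eq:gap}
|\Full\cap\Lambda|-1\;\le\sum_{u\in\Lambda,\ (u,c)\text{ a gap}}\frac{u_c}{S_c(u)}.
\end{equation}
The next lemma uses this to show that $e(s)=\sum_c\prod_{c'\ne c}s_{c'}$ is almost a potential for the recursion.

\begin{lemma}\label{lm:pot}
If $\sigma$ is sufficiently large and $\delta=10/(\sigma\log\sigma)$, then $\sum_{t\in\Full}e(t)\Pr(t)^\delta\le e(s)$.
\end{lemma}

\begin{proof}
Put $\eta=1/\sum_c(1/s_c)$ and $\alpha_c=\eta/s_c$, so that $\sum\alpha_c=1$. Let $a$ be a color with the largest $\alpha_a$, and let $\beta=1-\alpha_a$. Write $\Lambda_c(u)$ for the $c$-line through $u$, and $M(\Lambda)$ for the maximum of $\Pr(t)^\delta$ over $t\in\Full\cap\Lambda$ (zero if there is no such $t$). We have $e(t)/e(s)=\sum_c\alpha_c\Pr(\Lambda_c(t))$. On each line $\Lambda$, bound one term $\Pr(t)^\delta$ by $M(\Lambda)$ and the others by $\Pr(\Lambda)^\delta$. By \eqref{eq:gap},
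\begin{equation}\label{eq:main}
\sum_{t\in\Full}\frac{e(t)}{e(s)}\Pr(t)^\delta\le
\sum_c\alpha_c\sum_{c\text{-lines }\Lambda}\Pr(\Lambda)M(\Lambda)
+\sum_{\text{gaps }(u,c)}\Pr(u)\Pr(\Lambda_c(u))^\delta\frac{\eta}{S_c(u)}.
\end{equation}

A part of color $c$ is \emph{light} if its size is at most $s_c/2$, and \emph{tiny} if its size is at most $s_c/\sqrt\sigma$. A cell is \emph{thin} if at least $\sigma/2$ of its parts are tiny, and a line is thin if it contains a thin cell. A thin line has $\Pr(\Lambda)^\delta\le\sigma^{-\delta(\sigma/2-1)/2}\le1/4$. Let $k(u)$ be the number of light parts of $u$, let $\bar k$ be its expectation, and let $k(\Lambda)$ be the number of light parts among the $\sigma-1$ fixed parts of $\Lambda$. Let $\chi=1$ if every cell of $\Full$ has a light part, and $\chi=0$ otherwise.

\emph{Gaps at thin cells.} By the inequality of arithmetic and harmonic means, $\sum_c1/S_c(u)\le\frac1{\sigma-1}\sum_c1/u_c$. Hence these gaps contribute to \eqref{eq:main} at most
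\[
\frac1{4(\sigma-1)}\sum_{u\text{ thin}}\sum_c\alpha_c\Pr(\Lambda_c(u))
\le\frac12\sum_c\alpha_c\sum_{\text{thin }c\text{-lines }\Lambda}\Pr(\Lambda),
\]
since a line has at most $\sigma$ cells.

\emph{The first sum.} Since $\delta\sigma\le1$ and $2^{-x}\le1-x/2$ on $[0,1]$, every line satisfies
\[
M(\Lambda)\le2^{-\delta\max(k(\Lambda),\chi)}\le1-\delta(k(\Lambda)+\chi)/4.
\]
The right side is at least $3/4$, so for a thin line it also bounds $M(\Lambda)+1/2$. Moreover $\sum_c\alpha_ck(\Lambda_c(u))\ge\beta k(u)$, because a light part of color $c$ contributes $1-\alpha_c\ge\beta$. Thus the first sum in \eqref{eq:main} and the gaps at thin cells together contribute at most $1-\frac\delta4(\beta\bar k+\chi)$.

\emph{The other gaps.} Let $(u,c)$ be a gap with $u$ not thin. There is a set $J$ of at least $\sigma/2-2$ colors other than $a$ and $c$ in which $u$ is not tiny. Then
\[
S_c(u)\ge\sigma^{-1/2}\sum_{j\in J}s_j\ge\sigma^{-1/2}|J|^2\Big/\sum_{j\in J}\frac1{s_j}\ge\sigma^{-1/2}|J|^2\,\eta/\beta,
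\]
so $\eta/S_c(u)\le5\beta\sigma^{-3/2}$. If the part of $u$ in color $c$ is not light, then $S_c(u)\le s_c<2u_c$ by \eqref{eq:gap}, so this part makes up more than a third of the size of $u$. Hence $u$ belongs to at most $k(u)+2$ gaps. At most one cell has no light part, and if that cell is outside $\Full$ then $\chi=1$. So $k(u)+2\le3k(u)+2\chi$, and these gaps contribute at most $15\sigma^{-3/2}(\beta\bar k+\chi)$.

For large $\sigma$ we have $15\sigma^{-3/2}\le\delta/4$, so \eqref{eq:main} is at most 1.\qed
\end{proof}

\begin{theorem}\label{thm:alg}
For every sufficiently large fixed $\sigma$, CSSILA over $\sigma$ letters can be solved in $O(n^{\sigma-1+20/\log\sigma}\log n)$ time.
\end{theorem}

\begin{proof}
Let $\Phi(s)=e(s)(\prod s_c)^{2\delta}$. We show by induction that a full subproblem takes $O(\Phi(s)\log n)$ time. This is clear if it stops in step 1. Otherwise let $t^*$ be a most probable cell of $\Full$ and $p=\Pr(t^*)$, with $p=0$ if $\Full$ is empty. By Lemma~\ref{lm:pot}, $\sum_{t\in\Full}\Phi(t)\le p^\delta\Phi(s)$, so
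\[
\Phi(s)-\sum_{t\in\Full}\Phi(t)\ge\delta(1-p)e(s).
\]
By Lemma~\ref{lm:memo}, it now suffices to show that $B=\sigma(1-p)e(s)$ is at least 1 and at least the product of the pattern sizes of any child that is not full. Any product of the $s_c$ over fewer than $\sigma$ distinct colors is at most $e(s)$, which settles the case $p=0$.

Let $p>0$, and let $s_b$ be the largest pattern size. Since $t^*_c\ge ps_c$ for all $c$, the host parts other than that of $t^*$ have total size at most $\sigma(1-p)s_b$. There is such a part, so $B\ge1$. If a child that is not full contains a part of color $c$ not in $t^*$, that part has size at most $(1-p)s_c$, and the bound follows. Otherwise the child consists of some but not all parts of $t^*$. It then belongs to another host part, so each of its patterns has size at most $\sigma(1-p)s_b$. Use this bound for one pattern, the one of color $b$ if present, and use $s_c$ for the others. The product is at most $B$.

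At the root, $\Phi(s)\le\sigma n^{\sigma-1+2\delta\sigma}$.\qed
\end{proof}

Following the accepted assignments yields a tiling, and hence the BWT of one solution.

\section{CSSILA is NP-Complete}

Lemma~\ref{lm:kpp} puts CSSILA in NP. For hardness, take integers $a_1,\dots,a_p\ge2$ with sum $mB$, written in unary. Deciding whether they can be split into $m$ groups of sum $B$ is NP-complete, since this includes 3-Partition~\cite{GJ}. Consider the array
\[
\Ell=\bigl\langle\nd{X_{a_1}},\dots,\nd{X_{a_p}},\ \underbrace{X_B,\dots,X_B}_{m},\ \underbrace{\bullet,\dots,\bullet}_{mB}\bigr\rangle,
\]
whose entries are in $\{0,1,2\}$.

Suppose that $\Ell$ is tiled by its parts. The pattern $\nd{X_{a_i}}$ has the single part $X_{a_i}$. This part contains a zero, so it is sent to a host part containing a zero, that is, to a copy of $X_B$. As $\sum a_i=mB$, every copy receives total size exactly $B$.

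Conversely, given the groups, send the parts $X_{a_i}$ to the copies of $X_B$ accordingly. The patterns $X_B$ have $mB$ parts $\bullet$ in total, and we send them in order to the $mB$ host parts $\bullet$. The $mB$ patterns $\bullet$ fill the $mB$ leaves of the host parts $\nd{X_{a_i}}$. This is a tiling.

On the other hand, an array over $\{0,1\}$ has the form $\nd{X_{n_0},\dots,X_{n_{\sigma-1}}}$. By Lemmas~\ref{lm:kpp} and~\ref{lm:split}, it is valid exactly when some 0/1 matrix has $(n_c)$ as both its row sums and its column sums. This is a network flow problem.

\begin{theorem}\label{thm:np}
CSSILA is NP-complete, even for arrays over $\{0,1,2\}$. For arrays over $\{0,1\}$ it is in P.
\end{theorem}

\section{Tiling to CSSILA}

In Lemma~\ref{lm:kpp} the patterns are the parts of the host. We now remove this self-reference. It is essential that no letter is added, since each extra letter would weaken the lower bounds by a factor $n$.

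\begin{lemma}\label{lm:embed}
Let $\sigma\ge3$. Let $H,P_0,\dots,P_{\sigma-1}$ be shapes of degree at most $\sigma$, with all entries below an integer $d$ and $|H|=\sum|P_c|=m$. In $m\cdot\poly(d,\log m)$ time we can construct an array $\Ell$ of size $m(2d+4)$ with $\sigma-1$ zeros that is valid if and only if $P_0,\dots,P_{\sigma-1}$ tile $H$.
\end{lemma}

\begin{proof}
The alphabet is $\{0,1,\dots,z\}$ with $z=\sigma-1\ge2$. Labeling sibling parts with increasing letters gives the leaves of each shape increasing words of length $d$ whose LCP array is that shape. Let $x_0,\dots,x_{m-1}$ be the words of $H$. Number all pattern leaves $0,\dots,m-1$, and let leaf $i$ have color $c_i$ and word $y_i$. Define
\[
\enc(x)=0\,z\,1\;x[0]\,1\;x[1]\,1\cdots x[d-1]\,1,\qquad B_i=\enc(x_i)\,c_i.
\]
The encoding preserves order and turns a common prefix length $\ell<d$ into $3+2\ell$. In any concatenation of the blocks $B_i$, the string $0z$ occurs exactly at the block starts.

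Give every position of every block a \emph{key}. Position 0 of $B_i$ has key $\enc(x_i)$, and position $j>0$ has key $B_i[j..]\,\enc(y_i)$. The \emph{head} of a key is its prefix before the first $0z$. Two keys with different heads differ no later than at the $0z$ following the shorter head. Two keys with the same nonempty head come from blocks with the same color. Thus no key is a prefix of another. Let $\Ell$ be the LCP array of the sorted keys. Every letter starts a key, so $\Ell$ has $\sigma-1$ zeros.

Suppose that a tiling maps pattern leaf $i$ to host leaf $\pi(i)$. Form cyclic strings by letting $B_{\pi(i)}$ follow $B_i$. Each suffix begins with its key, except that $y_i$ is replaced by $x_{\pi(i)}$. This replacement matters only in comparisons between equal nonempty heads. There $c_i=c_{i'}$, so $x_{\pi(i)},x_{\pi(i')}$ have the same order and common prefix length as $y_i,y_{i'}$. Hence the LCP array is $\Ell$.

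Conversely, let $W$ have LCP array $\Ell$, and rename its letters to $0,\dots,z$ in order. Let $I(w)$ and $I'(w)$ be the intervals of ranks of the keys and of the suffixes of $W$, respectively, that begin with $w$. Then $I'(c)=I(c)$ for every letter $c$. By construction, all $I(c0z)$ are nonempty, and
\[
\sum_c|I(c0)|=|I(0)|,\qquad\sum_c|I(c0z)|=|I(0z)|=m.
\]
Since $W$ is cyclic, $\sum_c|I'(cw)|=|I'(w)|$ for every $w$.

The entries equal to 1 cut $I(c)$ into pieces, the first of which is $I(c0)$. As 0 is the smallest letter, $I'(c0)$ is either empty or that same piece. Comparing total sizes gives $I'(c0)=I(c0)$ for all $c$. Let $z'$ be the largest letter that follows 0 in $W$. Then $I'(0z')=I(0z)$, as both are the last piece of $I(0)$. The entries equal to 2 cut $I(c0)$ into pieces, and $I'(c0z')$ is either empty or the last of them, which is $I(c0z)$. Comparing total sizes again gives $I'(c0z')=I(c0z)$ for all $c$.

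The array $\Ell$ equals $3+2H$ on $I(0z)$ and $4+2P_c$ on $I(c0z)$. So coloring each suffix in $I'(0z')$ by its preceding letter tiles $H$.\qed
\end{proof}

\section{SAT to Tiling}

Vectors in $\{0,1\}^D$ are \emph{orthogonal} if in each coordinate at least one of them is 0. We first represent vectors by shapes of degree at most $\sigma$, where $\sigma\ge3$.

Let $N_1=X_2$, and $N_q=\nd{X_{q-1},X_2,X_{q-1}}$ for $2\le q\le\sigma$. For $q\ge2$, the shape $N_q$ is tiled by $q$ copies of $X_2$: one uses the left and middle parts, one the middle and right parts, and the others the left and right parts. It is also tiled by $q-1$ copies of $X_2$ and one $\nd{X_2}$, which takes the middle part.

Let $M_q=\nd{N_q,\dots,N_q}$ with $\sigma$ parts. The \emph{bit shapes} of color $c$ are $b_c(0)=M_1$ and $b_c(1)$, which is $M_1$ with its part number $c\in[0..\sigma)$ replaced by $\nd{X_2}$. It follows that any $q\ge2$ bit shapes of distinct colors tile $M_q$.

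Define lists by $[A_1]=A_1$ and $[A_1,\dots,A_D]=\nd{A_1,[A_2,\dots,A_D]}$. By Lemma~\ref{lm:split}, lists of length $D$ tile a list of length $D$ exactly when they do so in every coordinate. The \emph{vector shape} of $u\in\{0,1\}^D$ in color $c$ is $[\nd{b_c(u_1)},\dots,\nd{b_c(u_D)}]$. The zero vector has the same shape in every color. Finally, $A(q_1,\dots,q_e)$ is the list of $D$ copies of $\nd{M_{q_1},\dots,M_{q_e}}$.

\begin{lemma}\label{lm:vec}
Let $q_2,\dots,q_e\ge2$, and take $q_1+\dots+q_e$ vector shapes of distinct colors. If $q_1\ge2$, they tile $A(q_1,\dots,q_e)$. If $q_1=1$, they tile it if and only if their vectors are orthogonal.
\end{lemma}

\begin{proof}
In each coordinate, a pattern has a single part, its bit shape, and $M_{q_j}$ must receive $q_j$ of these. Any choice works if $q_j\ge2$, while $M_1$ must receive a zero bit.\qed
\end{proof}

It remains to let each color choose one vector from many. We do not need every combination of choices to be possible, only a large number of them.

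\begin{definition}
Fix $\sigma\ge3$. A \emph{$(\rho,K)$-selector} provides, for all $t,D\ge1$, a host $H$, patterns $P_0,\dots,P_{\sigma-1}$ of total size $|H|$, and a set $R$. The pattern $P_c$ has $m_c=O(\rho^t)$ \emph{slots}, each to be filled with an arbitrary vector shape of color $c$. The set $R$ consists of $K^t$ \emph{tuples}, where a tuple has one slot of each color. We require the following.
\begin{enumerate}
\item The shapes have degree at most $\sigma$ and entries $O(t+D)$, and can be built in $\rho^t\poly(t,D)$ time. The set $R$ can be listed in $K^t\poly(t)$ time.
\item If the patterns tile $H$, then some tuple holds orthogonal vectors.
\item If some tuple in $R$ holds orthogonal vectors, then the patterns tile $H$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lm:seth}
If there is a $(\rho,K)$-selector for $\sigma$ with $K>\rho>1$, then SETH implies $\kappa(\sigma)\ge\log_\rho K$.
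\end{lemma}

\begin{proof}
Let $\lambda=\log_\rho K$, and suppose that CSSILA can be solved in $O(n^{\lambda-\varepsilon})$ time, where $0<\varepsilon\le\lambda-1$. Take a formula with $v$ variables and $D$ clauses, and put $t=\lfloor v/(4\sigma\log\rho)\rfloor$. Identify the tuples with the group $\Gamma=\prod_c\mathbb Z_{m_c}$, which has size $O(2^{v/4})$. For any subset of $\Gamma$, some translate of $R$ covers at least a fraction $K^t/|\Gamma|$ of it. So the greedy method covers $\Gamma$ by $O(v|\Gamma|/K^t)$ translates $R+\gamma$ in $|\Gamma|^3\poly(v)$ time.

Choose disjoint groups of $\lfloor\log m_c\rfloor$ variables, one for each color $c$. Label the elements of $\mathbb Z_{m_c}$ with truth assignments of group $c$ so that all of them occur. We make one instance for each chosen $\gamma$ and each of the $O(2^v/|\Gamma|)$ truth assignments $\tau$ of the remaining variables. In it, the vector in slot $j$ of color $c$ has a 0 exactly for the clauses satisfied by $\tau$ or by the label of $j+\gamma_c$. By conditions 2 and 3, the formula is satisfiable if and only if one of these instances has a tiling.

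Deciding all of them by Lemma~\ref{lm:embed} takes time
\[
2^vK^{-t}\rho^{t(\lambda-\varepsilon)}\poly(v,D)=2^{(1-\varepsilon/(4\sigma))v}\poly(v,D),
\]
which contradicts SETH.\qed
\end{proof}

\section{Lower Bounds for All Non-Binary Alphabets}

\subsection{Four or More Letters.}\label{sec:four}

Let $\sigma\ge4$ and $2\le r\le\lceil\sigma/2\rceil$. A \emph{unit} of level 0 is a slot filled with a vector shape. A unit of level $i$ has $r$ parts, all units of level $i-1$ of the same color. Whenever we tile with several units, their colors are distinct. For a shape $A$, let $A^{(0)}=A$ and $A^{(i)}=\nd{A^{(i-1)},\dots,A^{(i-1)}}$ with $r$ parts. By Lemma~\ref{lm:vec} and induction, any $q\ge2$ units of level $i$ tile $A(q)^{(i)}$.

Let $x=\lfloor\sigma(r-1)/2\rfloor$. Split $x$ as evenly as possible into integers $a_1,\dots,a_{r-1}$, and $\sigma(r-1)-x$ likewise into $a'_1,\dots,a'_{r-1}$. All of these lie in $[2..\sigma]$. Set $H_0=A(1,\sigma-1)$ and
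\[
H_i=\bigl\langle A(a_1)^{(i-1)},\dots,A(a_{r-1})^{(i-1)},\ H_{i-1},\ A(a'_1)^{(i-1)},\dots,A(a'_{r-1})^{(i-1)}\bigr\rangle.
\]
This shape has $2r-1\le\sigma$ parts. The host is $H_t$, and the patterns are units of level $t$.

If $\sigma$ units tile $H_i$, the size of $H_{i-1}$ forces it to receive one part from each of them. Descending to $H_0$ proves condition 2.

For condition 3, choose part number $j_c\in[0..r)$ of each unit so that $\sum j_c=x$, and send the chosen parts to $H_{i-1}$. Color $c$ has $j_c\le r-1$ parts to the left of its chosen one. Lemma~\ref{lm:rr} distributes them so that the $h$th host part receives $a_h$ units of distinct colors, and these tile it. The right side is symmetric. So we may take for $R$ the tuples that satisfy $\sum j_c=x$ on all $t$ levels. This is an $(r,K)$-selector, where $K$ is the number of solutions of $\sum j_c=x$ in $[0..r)^\sigma$.

Take $r=\lceil\sigma/2\rceil$. The sum of $\sigma$ independent uniform elements of $[0..r)$ is symmetric and unimodal, so its largest point probability is $y=K/r^\sigma$. Adding an independent uniform variable on $[0,1]$ gives a density bounded by $y$, with variance $(\sigma(r^2-1)+1)/12<r^4/12$. Any density bounded by $y$ has variance at least $1/(12y^2)$. Hence $K>r^{\sigma-2}$. For $\sigma=4$ we have $r=2$ and $K=6$.

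\subsection{Three Letters.}

For $\sigma=3$, the construction above would leave a unit alone in a side part. We avoid this by letting two colors choose while the third supplies partners for their discarded parts. The colors take turns in these roles.

On level 0, an $F$-shape and a $G$-shape are slots, and $\bar F_0=\bar G_0$ is the shape of the zero vector. Writing $F_i$ and $G_i$ for $F$- and $G$-shapes of level $i$ with any contents of the slots, we define
\[
F_i=\nd{F_{i-1},G_{i-1}},\quad G_i=\nd{\bar F_{i-1},F_{i-1},\bar G_{i-1}},\quad
\bar F_i=\nd{\bar F_{i-1},\bar G_{i-1}},\quad\bar G_i=\nd{\bar F_{i-1}}.
\]
Let $\varphi$ be the golden ratio. The barred shapes have size $O(D\varphi^i)$. Thus $F_t$ and $G_t$ have $O(\varphi^t)$ slots and size $O(tD\varphi^t)$.

Obtain $F_i^*$ and $G_i^*$ by putting $A(2)$ in every slot. By induction, any $F_i$ together with $\bar F_i$ tiles $F_i^*$, and any $G_i$ together with $\bar G_i$ tiles $G_i^*$. In the latter case the single part of $\bar G_i$ goes to the middle. Set $H_0=A(1,2)$ and $H_i=\nd{F^*_{i-1},H_{i-1},G^*_{i-1}}$. The host is $H_t$, and the patterns are two $F$-shapes and one $G$-shape of level $t$.

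Consider a balanced assignment of two $F$-shapes and one $G$-shape to $H_i$. The three parts of the $G$-shape go to the three host parts. Of the $F$-shapes, the left host part can receive only first parts, and by its size it receives exactly one. Likewise the right host part receives exactly one second part. So one $F$-shape uses the left and middle parts, and the other uses the middle and right parts. In both possible cases the side parts are tiled, and $H_{i-1}$ receives two $F$-shapes and one $G$-shape. The $2^t$ sequences of cases send $2^t$ distinct tuples to $H_0$, and a tiling exists exactly when one of them is orthogonal. This is a $(\varphi,2)$-selector, and Lemma~\ref{lm:seth} gives the following result.

\begin{theorem}\label{thm:all}
Under SETH, $\kappa(3)\ge\log_\varphi2>1.44$, $\kappa(4)\ge\log6>2.58$, and $\kappa(\sigma)>\sigma-2$ for every $\sigma\ge3$.
\end{theorem}

\begin{corollary}\label{cor:w2}
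CSSILA is W[2]-hard with parameter $\sigma$. Under the Exponential Time Hypothesis, it has no $f(\sigma)n^{o(\sigma)}$ time algorithm for any computable $f$.
\end{corollary}

\begin{proof}
Both statements hold for deciding whether a graph has a dominating set of size at most $k$, with parameter $k\ge2$~\cite{Cy}. Given a graph with $D$ vertices, use Section~\ref{sec:four} with $\sigma=2k$, $r=2$ and $t=\lceil\log D\rceil$. The vector of a vertex is 0 exactly on its closed neighborhood. Each of the first $k$ colors holds all these vectors, repeated as needed, and the other colors hold all-one vectors. Any choice of slots for the first $k$ colors extends to a tuple in $R$ by setting $j_{c+k}=1-j_c$ on every level. So a tiling exists exactly when the dominating set does. The construction and Lemma~\ref{lm:embed} take time polynomial in $k$ and $D$.\qed
\end{proof}

\section{Lower Bound for Large Alphabets}

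In Section~\ref{sec:four} the chosen indices must have one prescribed sum, and only a fraction of order $\sigma^{-3/2}$ of the choices do. To match Theorem~\ref{thm:alg}, we put $\Theta(\sqrt\sigma)$ copies of $H_{i-1}$ into $H_i$ and so allow that many sums. The copies that do not receive the chosen parts must be tiled whatever the vectors are. For this purpose color 0 carries fixed shapes called fillers. A parity argument prevents it from sending a filler to every copy.

Let $\sigma$ be sufficiently large; constants in estimates in terms of $\sigma$ are absolute. Let $g$ be the largest odd integer with $500g^2\le\sigma$, and put
\[
m=20g,\qquad p=2g,\qquad q=m+3,\qquad r=3pm=120g^2,\qquad\Delta=\sigma+mq.
\]
Then $4r\le\sigma\le5r$ and $\Delta=\Theta(\sigma)$. Units and $A^{(i)}$ are as before, but units now have colors $1,\dots,\sigma-1$. The \emph{weight} of a shape of level $i$ is its size divided by the size of a unit of level $i$. We use four further kinds of shapes.
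\begin{itemize}
\item The \emph{filler} $S_i=A(1,m-1)^{(i)}$ has weight $m$.
\item A \emph{guide} of level 0 is a slot of color 0. The parts of a guide of level $i$ form $p$ \emph{periods}, each consisting of two fillers followed by $m$ guides, all of level $i-1$. As $p(2m+m)=r$, a guide has weight 1.
\item For $q\le a\le\sigma$, the shape $C_i(a)=A(2,m-1,a-m-1)^{(i)}$ has weight $a$.
\item Let $E_0=A(q)$, and let $Y_i$ be the sequence of two copies of $C_i(q)$ followed by $m$ copies of $E_i$. The parts of $E_i$ are $p$ repetitions of $Y_{i-1}$ followed by $2pq$ copies of $A(m-1)^{(i-1)}$. As $pq(m+2)+2pq(m-1)=qr$, the shape $E_i$ has weight $q$.
\end{itemize}

Let $H_0=A(1,m-1,\sigma-m)$. The parts of $H_i$ are, from left to right, $r$ \emph{outer} parts, $p$ repetitions of $Y_{i-1}$, the \emph{center}, $p$ repetitions of $Y_{i-1}$, and $r$ more outer parts. The center consists of $g$ copies of $H_{i-1}$, called \emph{targets} and numbered $1,\dots,g$. There are $m$ copies of $E_{i-1}$ between any two consecutive targets, except that there are none between the first two and none between the last two. Parts that are neither outer parts nor targets are \emph{sockets}; they have weight $q$. There are at most $4r+gm\le\sigma$ parts in all, and guides and the shapes $E_i$ have at most $2r$ parts. So all degrees are at most $\sigma$.

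The outer parts have the form $C_{i-1}(a)$, and their weights depend on an integer $x\in[\sigma r/2..\sigma r/2+2\Delta)$ to be fixed later. On each side the weights differ by at most one. They are chosen so that the total weight of all parts is $\sigma r$ and the total weight to the left of target 3 is $x$. Sockets and targets weigh $O(\sigma^{3/2})$ together, so every outer weight is $\sigma/2\pm O(\sqrt\sigma)$ and lies in $[q..\sigma-m]$. For $3\le h\le g-2$, the weight to the left of target $h$ is $x+(h-3)\Delta$.

The host is $H_t$. The patterns are a guide and $\sigma-1$ units, all of level $t$.

\begin{lemma}\label{lm:absorb}
The following hold on every level $i$, for any contents of the slots.
\begin{enumerate}
\item $C_i(a)$ is tiled by $a$ units, and also by $S_i$ and $a-m$ units.
\item $E_i$ is tiled by $q$ units, and also by a guide and $q-1$ units.
\item $H_i$ is tiled by $S_i$ and $\sigma-m$ units.
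\end{enumerate}
\end{lemma}

\begin{proof}
On level 0, the claims without a filler follow from Lemma~\ref{lm:vec}. Each coordinate $\nd{M_1,M_{m-1}}$ of $S_0$ is sent to the first two parts of the host coordinate. In $C_0(a)$, one more bit shape completes $M_2$. The remaining bit shapes tile the third part.

For $i>0$, claim 1 follows part by part. For claims 2 and 3, first place the parts of the guide or filler, if there is one. A guide goes onto the $p$ repetitions of $Y_{i-1}$ in $E_i$. The filler sends $r-g$ parts to left outer parts of $H_i$ and one part to each target. In every case, the weight still missing in each host part is at most the number of units, and the total missing weight is $r$ times that number. By Lemma~\ref{lm:rr}, each unit can send its $r$ parts to distinct host parts so that all weights are met. Every host part is then tiled, by induction or as in Section~\ref{sec:four}.\qed
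\end{proof}

\begin{lemma}\label{lm:sound}
In every balanced assignment of a guide and $\sigma-1$ units to $H_i$, $i>0$, some target receives a guide and $\sigma-1$ units.
\end{lemma}

\begin{proof}
Suppose that every target receives a filler. Consecutive targets have at most $m$ parts between them, while two fillers that are not consecutive in the guide have at least $m+1$. So the targets receive consecutive fillers. Targets 1 and 2 are adjacent, and hence receive the two fillers of one period. Since $g$ is odd, targets $g-1$ and $g$ then receive fillers of different periods. These fillers are separated by $m$ guides, but the two targets are adjacent, a contradiction.

Thus some target receives only parts of weight 1. It has weight $\sigma$, so it receives one from each color.\qed
\end{proof}

With Lemma~\ref{lm:vec}, this proves condition 2 of a selector. We turn to condition 3. A \emph{choice} picks one of the $gm$ guides in periods $\lceil g/2\rceil,\dots,\lfloor3g/2\rfloor$ of the guide, and part number $j_c\in[0..r)$ of each unit. Let $\mu$ be the total weight of the parts of the guide to the left of the picked one. The choice is \emph{good} if
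\begin{itemize}
\item[(a)] at least $\sigma-m$ units have $g\le j_c<r-g$,
\item[(b)] at least $\sigma/4$ units have $r/3\le j_c<2r/3$, and
\item[(c)] $\mu+\sum_cj_c=x+(h-3)\Delta$ for some odd $h\in[3..g-2]$.
\end{itemize}

\begin{lemma}\label{lm:complete}
If the parts picked by a good choice tile $H_{i-1}$, then the guide and the units tile $H_i$.
\end{lemma}

\begin{proof}
Send the picked parts to target $h$. The other targets form the pairs $(1,2),\dots,(h-2,h-1)$ and $(h+1,h+2),\dots,(g-1,g)$. Send the fillers of consecutive periods to these pairs, so that the period of the picked guide gets the pair $(h-2,h-1)$. There are at most $(g-3)/2$ pairs on either side, so enough periods exist.

The other guides of the picked period go to the sockets directly before and after target $h$. The guides of each other period used so far go to the first $m$ copies of $E_{i-1}$ after its pair. For the last pair, these lie in the first $Y_{i-1}$ on the right. All earlier periods go onto repetitions of $Y_{i-1}$ on the left, and all later periods onto the remaining repetitions on the right. This places the whole guide in order.

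By (c), the weight missing to the left of target $h$ is $\sum j_c$, which is the number of unit parts to be placed there. The same then holds on the right. We treat each side in three steps. First, $\sigma-m$ of the units in (a) give one part to every target on that side. They have at least $g$ parts available. Second, the units in (b) complete the sockets, sharing the load evenly by Lemma~\ref{lm:rr}. There are at most $\sigma$ sockets, each missing at most $q\le\sigma/4$, so each such unit gives at most $4q$ parts. This is possible because $g+4q\le r/3$. Third, every unit has fewer than $r$ parts left, and Lemma~\ref{lm:rr} distributes them over the $r$ outer parts.

Each unit has now been given one host part for each of its parts, and we match them in order. All host parts other than target $h$ are tiled by Lemma~\ref{lm:absorb}.\qed
\end{proof}

\begin{lemma}\label{lm:count}
For some $x$, the number $K$ of good choices is $\Omega(r^{\sigma-1})$.
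\end{lemma}

\begin{proof}
Fix the picked guide, and take the $j_c$ independently and uniformly at random. The expected number of units outside the range in (a) is at most $2g\sigma/r\le10g$, and $20g-1$ are allowed. The expected number of units in the range in (b) is $(\sigma-1)/3$. By Chebyshev's inequality, (a) and (b) hold with probability $1-o(1)$ as $\sigma\to\infty$.

As $x$ and $h$ vary, the right side of (c) takes every value in $[\sigma r/2..\sigma r/2+(g-3)\Delta)$, an interval of length $\Theta(\sigma^{3/2})$. The left side has mean $\sigma r/2\pm O(\sigma)$ and standard deviation $\Theta(\sigma^{3/2})$. By the Berry--Esseen theorem, it lies in that interval with probability $\Omega(1)$. So a constant fraction of the $gm\,r^{\sigma-1}=r^\sigma/6$ choices are good for some $x$. There are only $2\Delta=O(r)$ values of $x$.\qed
\end{proof}

Fix this $x$, which depends only on $\sigma$. Let $R$ be the set of the $K^t$ tuples reached by a good choice on each of the $t$ levels. Lemmas~\ref{lm:vec} and~\ref{lm:complete} give condition 3, so we have an $(r,K)$-selector. Since $r\ge\sigma/5$, Lemma~\ref{lm:count} gives $\log_rK\ge\sigma-1-O(1/\log\sigma)$. Lemma~\ref{lm:seth} and Theorem~\ref{thm:alg} now yield the final result.

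\begin{theorem}\label{thm:large}
Under SETH, $\kappa(\sigma)\ge\sigma-1-O(1/\log\sigma)$, and therefore $\kappa(\sigma)=\sigma-1\pm O(1/\log\sigma)$.
\end{theorem}

\end{document}
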